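# The complexity of selective monitoring for hidden Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigore and Kiefer asked how few outputs of a Markov chain a runtime monitor must read if it may not lose any precision. They solved the problem for chains whose outputs reveal the state, and proved the threshold problem undecidable for hidden chains. We show that near-optimal finite-state monitors can be computed for every hidden chain with finite optimal cost. For diagnosable chains, approximating the optimal cost to a given relative error is EXPTIME-complete, and near-optimal monitors need only polynomially many bits of memory. Approximation to absolute error is 2EXPTIME-complete, with or without diagnosability. The lower bound also shows that doubly exponential time is necessary for approximating the optimal cost of a goal POMDP.

The algorithm rests on a general theorem: the predictions of every finite hidden Markov model forget the initial distribution exponentially fast. In particular, the block estimates of the entropy rate converge exponentially for every finite hidden Markov model.

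## 1. Introduction

### 1.1 The problem

A *hidden Markov chain* has states $1,\dots,n$, an alphabet $\Sigma$, and nonnegative matrices $M(a)$, $a\in\Sigma$, whose sum $M(\bot)$ is stochastic. From state $i$ it emits $a$ and moves to $j$ with probability $M(a)_{ij}$. The symbol $\bot$ stands for a skipped letter. Extend $M$ multiplicatively to words $v$ over $\Sigma\cup\{\bot\}$. For an initial distribution $x$, let $P_x$ be the law of the output, and write
$$P_x(v)=xM(v)\mathbf 1,\qquad x^v=xM(v)/P_x(v).$$
We write $e_i$ for the unit vector at $i$ and $P_i$ for $P_{e_i}$.

An instance of *selective monitoring* [GK] consists of a chain with initial state 1 and a DFA. The DFA defines the set $L$ of infinite words that have an accepted prefix. We replace the chain by its product with the DFA, so that $L$ is the event of reaching a closed set of states. The input size is $m$, and all transition probabilities are multiples of $1/q$. We assume $n,q\ge2$. Both $n$ and $\log q$ are polynomial in $m$.

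A *policy* decides, from its observations so far, whether to read or skip the next letter. An observation prefix is *deciding* if, conditional on it, $L$ has probability 0 or 1. The *see-all* policy reads every letter. A policy is *feasible* if it decides almost every run that see-all decides. The instance is *diagnosable* if see-all decides almost surely.

The *cost* of a policy is the expected number of letters it reads up to the first deciding prefix. On a run with no deciding prefix, all letters read are counted. Let $c_{\inf}$ be the infimum cost of a feasible policy.

### 1.2 Previous results

**Selective monitoring.** Grigore and Kiefer [GK] compute $c_{\inf}$ in polynomial time when each letter identifies the next state. For hidden chains they show that deciding $c_{\inf}<\infty$ is PSPACE-complete, and that deciding $c_{\inf}<3$ is impossible even for diagnosable instances. I know of no earlier approximation result for hidden chains.

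**Goal POMDPs.** In a goal POMDP, a partially informed controller must reach a goal almost surely at minimum expected cost. For positive costs, Chatterjee, Chmelík, Gupta and Kanodia [CCGK] show that the optimum can be doubly exponential and approximate it in doubly exponential time. The best earlier complexity lower bound I know is EXPTIME-hardness, inherited from almost-sure reachability [CDH]. Their algorithm does not directly cover monitoring, where skipping is free and feasibility is defined relative to a better-informed observer.

**Forgetting.** Exponential convergence of the block estimates of the entropy rate was proved by Birch [B] under positivity assumptions and by Travers [T] for path-mergeable chains. Travers surveys further special cases and notes that no such bound was known for all finite hidden Markov models.

### 1.3 New results

**Theorem 1.** Given an instance and a rational $\varepsilon\in(0,1)$, one can decide whether $c_{\inf}<\infty$. If it is, one can compute a feasible finite-state monitor of cost at most $(1+\varepsilon)c_{\inf}$, together with its cost. The running time and the number of monitor states are at most

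- $(2^m/\varepsilon)^{\mathrm{poly}(m)}$ for diagnosable instances, and
- $2^{2^{\mathrm{poly}(m)}}\varepsilon^{-\mathrm{poly}(m)}$ for all instances.

Within the second bound one can also achieve cost at most $c_{\inf}+\varepsilon$.

In the diagnosable case the monitor's state therefore fits in $\mathrm{poly}(m,\log(1/\varepsilon))$ bits, although the expected time to a verdict can be doubly exponential.

Consider two promise problems.

- **Relative approximation.** Given positive rationals $\theta,\varepsilon$ in binary, distinguish $c_{\inf}\le(1-\varepsilon)\theta$ from $c_{\inf}\ge\theta$.
- **Absolute approximation.** Distinguish $c_{\inf}\le\theta-1$ from $c_{\inf}\ge\theta$. Since $c_{\inf}$ can be doubly exponential, the rational $\theta$ is given by an arithmetic circuit.

**Theorem 2.** Relative approximation is EXPTIME-complete for diagnosable instances. Absolute approximation is 2EXPTIME-complete, both for diagnosable instances and for all instances.

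**Theorem 3.** Absolute approximation of the optimal cost of a goal POMDP is 2EXPTIME-hard, even with costs in $\{1,2\}$.

To state the forgetting theorem, let $W=\operatorname{span}\{M(w)\mathbf 1:w\in\Sigma^*\}$. If $\varphi$ is a function of finitely many output letters, then $(\mathbb E_i\varphi)_i\in W$. For distributions $x,y$, put
$$\Delta(x,y)=\sup\{|(x-y)f| : f\in W,\ |f_i|\le1\text{ for } i\in\operatorname{supp}x\cup\operatorname{supp}y\}.$$
This is at least the total variation distance between $P_x$ and $P_y$ on infinite words.

**Theorem 4.** For every finite hidden Markov chain there is an integer $\kappa\ge1$ such that, with $\tau_0=32n^6\kappa^4$, for all $x,y$ and $t$,
$$\sum_{u\in\Sigma^t}\min\{P_x(u),P_y(u)\}\,\Delta(x^u,y^u)\ \le\ \kappa n\,2^{-\lfloor t/\tau_0\rfloor}.$$
If all probabilities are multiples of $1/q$, one can take $\kappa=n\cdot n!\,q^{n^2}$.

No irreducibility, aperiodicity or positivity is assumed.

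**Corollary 5.**

(a) For the output $Y_1,Y_2,\dots$ of any stationary finite hidden Markov chain, $\mathsf H(Y_{t+1}\mid Y_1,\dots,Y_t)$ converges exponentially fast to the entropy rate.

(b) The total variation distance between two hidden Markov chains on infinite words can be approximated in PSPACE, to an absolute error given in binary.

For (b), approximability was known without a complexity bound [CK], and the PSPACE bound was known for chains that emit finite words [K].

### 1.4 Method

An optimal monitor may run for doubly exponential time. Direct rounding of its posterior therefore calls for exponentially many bits. We instead make the monitor occasionally read a long stretch of consecutive letters. This costs little, and by Theorem 4 it lets the monitor discard its old posterior. The problem becomes a decision process whose number of states does not depend on the rounding precision. The matrix-forest theorem then bounds the effect of rounding, however long the run lasts.

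For the lower bound, a one-time pad lets a passive observer control a hidden register through its choice of which letters to read.

Several ingredients come from earlier work. Submultiplicativity of second exterior powers was used for quantum trajectories in [BFPP]. The mutual-information estimate in Section 2 is standard; see [SKLV]. Floating-point forward vectors appear in [K]. Storing counters as survival probabilities goes back to [F, CL]. The "ghost" in Section 5 extends the PSPACE-hardness construction of [GK].

## 2. Every hidden Markov chain forgets

**Proof of Theorem 4.** The space $W$ is invariant under each $M(a)$. The spans obtained from words of length at most $k$ grow strictly with $k$ until they stabilize. Hence $W$ has a basis $M(w_1)\mathbf 1,\dots,M(w_r)\mathbf 1$ with $|w_k|<n$ and $w_1$ empty. Let $F$ be the matrix with these columns.

Choose $\kappa$ to bound the sum of the absolute values of the entries of $F_0^{-1}$, for every invertible square submatrix $F_0$ of $F$. In the rational case $|\det F_0|\ge q^{-n^2}$ and the cofactors have absolute value at most $(n-1)!$, so the stated $\kappa$ works.

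This choice has two consequences. First, $F$ has a left inverse $F^+$ with absolute entry sum at most $\kappa$. Second, on any set $B$ of states, any $f\in W$ agrees with some $Fc$ where $\|c\|_1\le\kappa\max_{i\in B}|f_i|$. To see this, use a largest invertible submatrix within the rows $B$. Therefore
$$\Delta(x,y)\le\kappa\,\|(x-y)F\|_\infty. \tag{1}$$

Let $\omega(u)$ be the largest absolute value of a $2\times2$ minor of $M(u)F$, or zero if there is none. Put
$$G_t=\sum_{u\in\Sigma^t}\sqrt{\omega(u)}.$$
The $(i,k)$ entry of $M(u)F$ is $P_i(uw_k)$. So $\sqrt{\omega(u)}\le\sum_iP_i(u)$, and $G_t\le n$.

*Step 1: $\kappa G_t$ bounds the sum in the theorem.* By bilinearity,
$$P_x(u)P_y(u)\,\|(x^u-y^u)F\|_\infty=\max_k|P_x(uw_k)P_y(u)-P_y(uw_k)P_x(u)|\le\omega(u).$$
The norm on the left is at most 1. It follows that $\min\{P_x(u),P_y(u)\}\,\|(x^u-y^u)F\|_\infty\le\sqrt{\omega(u)}$. Now apply (1).

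*Step 2: $\kappa G_t$ is submultiplicative.* The columns of $M(v)F$ lie in $W$, so
$$M(uv)F=(M(u)F)\,F^+\,(M(v)F).$$
The absolute values of the $2\times2$ minors of $F^+$ sum to at most $\kappa^2$. By Cauchy–Binet, $\omega(uv)\le\kappa^2\omega(u)\omega(v)$. Hence $\kappa G_{s+t}\le(\kappa G_s)(\kappa G_t)$.

*Step 3: $\kappa G_t\le1/2$ for some $1\le t\le\tau_0$.* Draw the initial state $X_0$ uniformly, and let $P$ be the resulting law. Put $J=32n^5\kappa^4$. The mutual information between $X_0$ and the whole output is at most $\ln n$. By the chain rule, some $t\in\{n,2n,\dots,Jn\}$ satisfies
$$I(X_0;\,Y_{t+1},\dots,Y_{t+n}\mid Y_1,\dots,Y_t)\le(\ln n)/J.$$
Let $\delta_i(u)$ be the total variation distance between the laws of the next $n$ letters under $P_i(\cdot\mid u)$ and $P(\cdot\mid u)$. Pinsker's and Jensen's inequalities give
$$\bar\delta:=\frac1n\sum_i\sum_{u\in\Sigma^t}P_i(u)\delta_i(u)\le\sqrt{\frac{\ln n}{2J}}.$$
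A minor of $M(u)F$ in rows $i\ne j$ has absolute value at most $2P_i(u)P_j(u)(\delta_i(u)+\delta_j(u))$. Since $P_j(u)\le nP(u)$,
$$\omega(u)\le2nP(u)\sum_iP_i(u)\delta_i(u).$$
Cauchy–Schwarz gives $G_t^2\le2n^2\bar\delta$. Thus $G_t^4\le2n^4(\ln n)/J\le(2\kappa)^{-4}$.

Steps 2 and 3, together with $G_s\le n$, give $\kappa G_s\le\kappa n2^{-\lfloor s/\tau_0\rfloor}$ for all $s$. ∎

**Proof of Corollary 5.** (a) Let $x$ be the stationary initial distribution. By Birch's bounds [B], the entropy rate lies between $\mathsf H(Y_{t+1}\mid Y_1,\dots,Y_t,X_0)$ and $\mathsf H(Y_{t+1}\mid Y_1,\dots,Y_t)$. Entropy on a finite alphabet is $\frac12$-Hölder in total variation. By Jensen's inequality, the two bounds differ by at most a constant times
$$\Big(\sum_i\sum_{u\in\Sigma^t}x_iP_i(u)\,\Delta(e_i^u,x^u)\Big)^{1/2}.$$
Since $x_iP_i(u)\le\min\{P_i(u),P_x(u)\}$, Theorem 4 applies.

(b) Take the disjoint union of the chains, with initial distributions $x,y$. Let $d$ be their distance and $d_t$ the distance on the first $t$ letters. Then $1-d_t=\sum_{u\in\Sigma^t}\min\{P_x(u),P_y(u)\}$, while
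$$1-d\ge\sum_{u\in\Sigma^t}\min\{P_x(u),P_y(u)\}\,(1-\Delta(x^u,y^u)).$$
So Theorem 4 gives an explicit $t$ with polynomially many bits such that $0\le d-d_t\le\varepsilon$. Make both chains halt with probability $\varepsilon/t$ before each step. The resulting finite-word chains have distance in $[d_t-\varepsilon,d]$. Kiefer [K] approximates that distance in PSPACE, with the error given in binary. ∎

## 3. Monitoring as a stopping problem

In Sections 3 and 4, all observation prefixes are assumed to have positive probability. The *possible states* after $v$ form the set $B(v)=\operatorname{supp}(e_1M(v))$. A *refinement* of $v$ replaces some occurrences of $\bot$ by letters.

Call $v$ *final* if it is deciding, or if see-all decides with probability zero conditional on $v$. Both are almost-sure statements conditional on $v$. Hence extensions and refinements of final prefixes are final, and $v\bot$ is final exactly when $v$ is.

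**Lemma 6.** $c_{\inf}$ is the infimum of the expected number of letters read up to the first final prefix, over policies that almost surely reach one.

*Proof.* A policy that almost surely reaches a final prefix, and then stops reading, is feasible and has the stated cost.

Conversely, take a feasible policy of finite cost. Almost surely it either decides, or produces a non-deciding prefix $v$ after which it never reads. In the second case it decides no run compatible with $v$. Feasibility then forces $v$ to be final. ∎

From now on, policies stop at their first final prefix.

**An automaton for finality.** There is a deterministic automaton over $\Sigma\cup\{\bot\}$ whose state $K(v)$ determines $B(v)$ and whether $v$ is final. Let $N$ be its number of states.

- In the diagnosable case, final means deciding. This says that $L$ has probability 0 from all of $B(v)$, or probability 1 from all of $B(v)$. Take $K(v)=B(v)$, so $N\le2^n$.
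- In general, take $K(v)=\{B(u):u\in\Sigma^*\text{ refines }v\}$, so $N\le2^{2^n}$. This family can be updated symbol by symbol, and its union is $B(v)$. See-all decides with conditional probability zero exactly when no member of the family can reach a nonempty deciding set by reading letters.

**Safe prefixes.** Call $v$ *safe* if, from every state in $B(v)$, reading all further letters almost surely leads to a final prefix. Safety depends only on $K(v)$. It is decided by graph search in the Markov chain on pairs $(K,i)$. That chain has at most $Nn$ states, so from a safe prefix and any possible state, see-all finishes at expected cost at most
$$D=Nn\,q^{Nn}.$$

Safety is preserved by reading a letter. It is also preserved by refinement, because finality is. For the same reason, a policy that almost surely reaches a final prefix produces only safe prefixes.

Thus $c_{\inf}<\infty$ exactly when the empty word is safe. From the empty word, see-all visits at most $2^n$ automaton states. So if $c_{\inf}$ is finite, then
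$$c_{\inf}\le n2^nq^{n2^n}. \tag{2}$$
If the empty word is final, then $c_{\inf}=0$. Otherwise $c_{\inf}\ge1$.

## 4. Proof of Theorem 1

Assume $1\le c_{\inf}<\infty$ and $\varepsilon\le1/2$. Put
$$\Theta=N(nq)^{n^2}/\varepsilon,\qquad H=\lceil2D/\varepsilon\rceil.$$
We construct a monitor of cost $(1+O(\varepsilon))c_{\inf}$ in time $\Theta^{O(n)}\mathrm{poly}(m)$. Rescaling $\varepsilon$ gives the relative bounds, and (2) then gives the absolute bound. The large numbers $D$ and $H$ affect the running time only through their logarithms.

### 4.1 Bounding the skips

**Lemma 7.** There are an explicit $R\le\Theta^{O(1)}$ and a policy $\rho$ of cost at most $(1+3\varepsilon)c_{\inf}$ such that $\rho$ produces only safe prefixes, never skips more than $R$ letters in a row, and skips nothing after its first $H$ reads.

*Proof.* Start with a policy of cost at most $(1+\varepsilon)c_{\inf}$, and switch to see-all after $H$ reads. By Markov's inequality this adds at most $2c_{\inf}D/H\le\varepsilon c_{\inf}$.

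Put $\zeta=\varepsilon/(H(H+D))$. There is $R_0=O(n^2q^{2n^2}\log(2/\zeta))$ with the following property: if $k\ge k'\ge R_0$ and $k\equiv k'\pmod{n!}$, then corresponding rows of $M(\bot)^k$ and $M(\bot)^{k'}$ are within total variation $\zeta$.

To prove this, run two copies together for $\lfloor k'/2\rfloor$ steps. Except with probability $\zeta/2$, they are now in a recurrent class. Give the first copy $k-k'$ extra steps, which return it to the same cyclic class. Then run the copies independently until they meet. In every $n^2$ steps they meet with probability at least $q^{-2n^2}$, so they fail to meet in time with probability at most $\zeta/2$.

From an automaton state $K$, repeated $\bot$'s enter a cycle of some length $p_K\le N$ within $N$ steps. Set $R=R_0+N+N\cdot n!$. Replace each skip of length $k>R$ from $K$ by a skip of length $k'\in[R_0+N,R]$ with $k'\equiv k\pmod{p_K\,n!}$, and continue as if $k$ letters had been skipped. The automaton state reached is unchanged, so safety is preserved.

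The old and new policies can be coupled to agree except with probability $H\zeta$. If the coupling fails, the new policy's expected cost is still at most $H+D$. So the cost rises by at most $\varepsilon\le\varepsilon c_{\inf}$. ∎

### 4.2 Phases

For an integer $\tau$, put $T=\lceil\tau/\varepsilon\rceil$ and $\eta=\kappa n^22^{-\lfloor\tau/\tau_0\rfloor}$. Since $\eta$ decays exponentially, we can choose $\tau\le\Theta^{O(1)}$ such that
$$\eta\,(T+2H+8D)\le\varepsilon. \tag{3}$$

A *burst* consists of reading $\tau$ consecutive letters. In a *free part*, the policy chooses $T$ letters to read, skipping at most $R$ letters before each and producing only safe prefixes. A *phased policy* begins with a phase consisting of one free part. Each later phase is a burst followed by a free part. A final prefix ends the run at once. A phase spans at most $\ell=\tau+T(R+1)$ letters.

Define a phased policy $\rho'$ that simulates $\rho$, showing it only the letters it asks for. In free parts, $\rho'$ reads exactly those letters. Its prefixes refine those of $\rho$, so they are safe and become final no later. Every burst is preceded by its own $T$ reads of $\rho$. Hence
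$$\operatorname{cost}(\rho')\le(1+\varepsilon)(1+3\varepsilon)c_{\inf}. \tag{4}$$
By the same count, the expected remaining cost of $\rho'$ at the end of any burst, from any possible state, is at most $2(H+D)$.

### 4.3 Resetting the hidden state

Define the *reset model* as follows. Suppose a burst begins after the prefix $v$ and reads $u$. At the end of the burst, replace the hidden state by a fresh sample from $y^u$, where $y$ is uniform on $B(v)$. The support of $y^u$ is $B(vu)$, so the same prefixes and states are possible as in the true model.

A *checkpoint* is the start of the run, or a pair $(K,j)$ of automaton state and hidden state at the start of a burst. There are $N'\le Nn+1$ checkpoints.

**Lemma 8.** Run a phased policy from a checkpoint, and cut it off after finitely many phases. Let $U$ and $\hat U$ be its expected costs in the true and reset models. Suppose its true expected remaining cost at the end of any burst, from any possible state, is at most $\Lambda$. Then $|U-\hat U|\le\eta\Lambda\hat U$.

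*Proof.* Compare the model that resets only after the first $s-1$ bursts with the model that resets only after the first $s$. Both agree with the reset model until the end of burst $s$. Condition on the history up to the start of that burst, including the hidden state $j$.

For $u\in\Sigma^\tau$, let $f_u(i)$ be the true expected cost after the burst $u$, starting from state $i$. Set it to zero if the run stops during $u$. This cost is a function of finitely many letters. So $f_u$ agrees with an element of $W$ on the possible states, where it is bounded by $\Lambda$. The conditional costs of the two models therefore differ by
$$\Big|\sum_uP_j(u)(e_j^u-y^u)f_u\Big|\le\Lambda\sum_uP_j(u)\,\Delta(e_j^u,y^u)\le\eta\Lambda.$$
The last step uses Theorem 4 and $P_j(u)\le n\min\{P_j(u),P_y(u)\}$.

Summing over $s$ bounds $|U-\hat U|$ by $\eta\Lambda$ times the expected number of bursts begun in the reset model. That number is at most $\hat U$. ∎

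Apply Lemma 8 with (3), and let the cutoff tend to infinity. In the reset model, $\rho'$ costs at most $\operatorname{cost}(\rho')/(1-\varepsilon)$, and see-all costs at most $2D$ from every checkpoint.

The reset model is a finite Markov decision process (MDP) on the checkpoints. An action is a rule for conducting one phase, and every action costs at least 1. By the standard theory of stochastic shortest paths [BT], some stationary deterministic strategy $\hat\sigma$ is optimal from every checkpoint, also among history-dependent strategies. Its value $\hat V$ satisfies
$$\hat V\le2D,\qquad \hat V(\text{start})\le\operatorname{cost}(\rho')/(1-\varepsilon). \tag{5}$$

### 4.4 Rounding

This MDP has few states but too many actions to list. We approximate it using the following fact.

**Perturbation bound.** Consider two absorbing Markov chains with nonnegative costs, on the same $N'$ transient states and one absorbing state. If corresponding transition probabilities and one-step costs are within a factor $\Gamma$ of each other, then the expected total costs are within a factor $\Gamma^{2N'}$.

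Indeed, by the matrix-forest theorem, the expected total cost is a ratio of two polynomials of degree $N'$ in these quantities, both with nonnegative coefficients [FW, Chapter 6, §3].

Put $\delta=1/\lceil8N'\ell(T+1)/\varepsilon\rceil$. Maintain a nonnegative vector $z$ as follows.

- Initially $z=e_1$. At the start of each burst, reset $z$ to the indicator vector of the possible states.
- On observation $o\in\Sigma\cup\{\bot\}$, replace $z$ by $zM(o)$ and round each nonzero entry down to an integer power of $1+\delta$.

Each entry stays within a factor $(1+\delta)^\ell\le2$ of its unrounded value. Nonzero entries lie in $[q^{-\ell}/2,\,n]$, so $z$ takes at most $\Theta^{O(n)}$ values. During a free part of the reset model, the unrounded vector is proportional to the exact posterior.

Define the *rounded model* as follows. Bursts are generated by the true chain from the checkpoint's state $j$, and the hidden state is then discarded. In a free part, a read returns $a$ with probability $zM(a)\mathbf 1/z\mathbf 1$. At the end of the free part, the next checkpoint's state is $j$ with probability $z_j/z\mathbf 1$.

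Fix a rule for one phase. Each outcome of the phase involves at most $T+1$ altered conditional probabilities, each altered by a factor at most $(1+\delta)^\ell$. So the transition probabilities and costs between checkpoints in the two models are within a factor
$$\Gamma=(1+\delta)^{\ell(T+1)},\qquad\text{where }\Gamma^{4N'}\le1+\varepsilon.$$

Viewed one letter at a time, the rounded model is an explicit MDP with $\Theta^{O(n)}$ states. A state consists of $K$, $z$, the counters for the phase, and, during a burst, a hidden state. See-all terminates almost surely, and every nonterminating run has infinite cost. Linear programming therefore finds an optimal memoryless deterministic strategy $\mu$ in time $\Theta^{O(n)}\mathrm{poly}(m)$.

Choices occur only in free parts, where the MDP state can be computed from the observations. So $\mu$ is a finite-state monitor for the true chain. It is also a stationary strategy on the checkpoints, and in the rounded model it costs no more than $\hat\sigma$. Applying the perturbation bound to both strategies, the cost of $\mu$ in the reset model is at most
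$$\Gamma^{4N'}\hat V\le(1+\varepsilon)\hat V\le4D. \tag{6}$$

### 4.5 Returning to the true chain

Let $Z_r<\infty$ be the largest true cost of $\mu$ from a checkpoint, cut off after $r$ phases. Lemma 8 applies with $\Lambda=T+Z_r$. By (3) and (6),
$$Z_r\le4D(1+\eta T+\eta Z_r)\le6D+Z_r/4.$$
Thus $Z_r\le8D$ for every $r$. In particular, $\mu$ almost surely reaches a final prefix, so it is feasible.

Apply Lemma 8 once more, with $\Lambda=T+8D$. By (3)–(6),
$$\operatorname{cost}(\mu)\le(1+\varepsilon)^2\,\hat V(\text{start})\le\frac{(1+\varepsilon)^3(1+3\varepsilon)}{1-\varepsilon}\,c_{\inf}.$$
The exact cost of $\mu$ is obtained from a linear system on its product with the chain. ∎

## 5. Lower bounds

The upper bounds in Theorem 2 follow from Theorem 1. One construction gives both lower bounds. The parameters of Section 4 are no longer in use.

### 5.1 Counter games

A *counter game* has integer counters, initially zero, and finitely many instructions. Each instruction is labelled `inc c`, `dec c`, `assert c=0` or `nop`. After each instruction, a fair coin is tossed publicly. The player then picks the next instruction from a set determined by the current instruction and the coin. The play ends if this set is empty.

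There are two distinct special `nop` instructions: `start`, which has no predecessor, and `accept`, which has no successor. A play from `start` *succeeds* if it reaches `accept` and all its assertions were true.

**Lemma 9.** Let $A\in$ 2EXPTIME. From an input $x$ one can compute in polynomial time a counter game with a constant number of counters, and an integer $s$ in unary, such that the following hold with $\ell=(s+1)2^s+1$.

- If $x\in A$, some strategy makes every play succeed within $2^\ell/12$ instructions.
- If $x\notin A$, no strategy succeeds with probability above $1/2$.

If $A\in$ EXPTIME, one can take $s=O(\log|x|)$.

*Proof.* Goldwasser, Kalai and Rothblum [GKR] prove that every language in P has a public-coin interactive proof, with perfect completeness and soundness error $1/2$, whose verifier uses logarithmic space and polynomial time. By padding, $A$ has such a verifier using space $O(S)$ and time $2^{O(S)}$. Here $S=2^{\mathrm{poly}(|x|)}$, or $S=\mathrm{poly}(|x|)$ if $A\in$ EXPTIME.

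Encode the tape as two stacks and the stacks as integers. This gives a program with a constant number of nonnegative counters, polynomially many instructions, and running time $2^{O(S)}$. The player supplies the prover's bits.

Replace each zero test by a choice for the player. The zero branch executes `assert c=0`. The nonzero branch uses an auxiliary counter $d$ and executes

`dec c; (dec c; inc d)*; assert c=0; (inc c; dec d)*; assert d=0; inc c`,

with the player choosing the loop lengths. Both assertions can be made true exactly when $c\ge1$, and then both counters are restored. So successful plays are faithful accepting interactions. Truthful play takes $2^{O(S)}$ steps, and a suitable $s=O(\log S)$ suffices. ∎

Let $w_s$ list the $s$-bit numbers $0,\dots,2^s-1$ in order, separated by commas and enclosed in $\vdash$ and $\dashv$. It has length $\ell$ and uses five letters, which we call *ticks*. An NFA of size $\mathrm{poly}(s)$ accepts every word except $w_s$: it guesses a format error or an incorrect successor bit [MS].

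### 5.2 A hidden register that checks assertions

Put $\gamma=2^{-\ell}$ and $\lambda=1-\gamma$. The *register* has a constant number of bits:

- four bits $\alpha_c,\alpha'_c,\beta_c,\beta'_c$ for each counter $c$;
- two clock bits;
- five scratch bits.

An *action* is a pair $(I,\xi)$ of an instruction and a tick. If $\xi={\vdash}$, the action sets the scratch bits to fresh fair bits. If moreover $I=$ `start`, it sets all other bits to 1. An action with any other tick ANDs each scratch bit with a fresh fair bit.

A *step* executing $I$ consists of $\ell$ actions with instruction $I$ whose ticks spell $w_s$. At its end, the scratch bits are independently 1 with probability $\gamma$. Actions output a blank, except that an action with tick $\dashv$ goes on to do the following.

1. Each clock bit is cleared if its own scratch bit is 1. Two further scratch bits are used in the same way to clear $\alpha_c,\alpha'_c$ for `inc c`, or $\beta_c,\beta'_c$ for `dec c`.
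2. A *score* in $[-1,1]$ is computed. Let $E$ indicate that both clock bits have just changed from 1 to 0. The score is $-E/2$ for `start`, $E$ for `accept`, and $-(\alpha_c-\beta_c)(\alpha'_c-\beta'_c)$ for `assert c=0`. Otherwise it is 0.
3. If the fifth scratch bit is 1, the output is `win` with probability $(1+\text{score})/2$, and `lose` otherwise. Either output ends the play. If the bit is 0, the output is the game's fair coin.

Until the play ends, the outputs reveal nothing about the counter bits or the clock bits. So, given the earlier outputs, step $t$ outputs `win` with probability
$$\tfrac\gamma2(1+g_t), \tag{7}$$
where the mean score $g_t$ equals

- $-\gamma^2/2$ for `start`;
- $\gamma^2\lambda^{2(t-1)}$ for `accept`;
- $-(\lambda^a-\lambda^b)^2$ for an assertion on a counter that has had $a$ increments and $b$ decrements;
- $0$ otherwise.

A true assertion has mean score 0. A false assertion before step $t$ has mean score at most $-\gamma^2\lambda^{2(t-1)}$, which cancels the reward for accepting at step $t$. Hence every nonempty play, finished or not, satisfies
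$$\sum_tg_t\le\gamma^2\big(\mathbf 1[\text{the play succeeds}]-\tfrac12\big). \tag{8}$$

### 5.3 The chain

The chain emits one fixed letter and enters a *real side* or a *ghost side*, each with probability $1/2$. The property $L$ says that the letter $\#$ occurs. It will hold almost surely on the ghost side and never on the real side.

**The real side.** Identify register values with $\mathbb Z_p$, where $p$ is a constant. The *menu* lists all pairs $(\text{action},k)$ with *key* $k\in\mathbb Z_p$. Order it so that its last entry has tick $\vdash$.

The real side holds a value $X\in\mathbb Z_p$, initially 0. It emits *blocks*, as follows.

1. It draws $X'\in\mathbb Z_p$ uniformly.
2. For each menu entry $(\text{action},k)$ in turn, it independently applies the action to the register value $X-k$. If this gives output $o$ and new value $z'$, it emits the letter $(o,\,X'-z')$.
3. It emits a fixed *bonus letter*, followed by a uniformly random tick, the *timer letter*.
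4. It sets $X:=X'$.

Suppose the first menu letter that a monitor reads in a block is $(o,k')$, at the entry $(\text{action},k)$. Since $X'$ is uniform, we have:

> $(\star)$ Given the past and $X$, the pair $(o,X'-k')$ is distributed as the result of applying the action to $X-k$. The new key $k'$ is uniform and independent of that pair.

So a monitor that reads one menu letter per block, always using the key it last received, operates the register $X-k$. It learns only the outputs.

A *transcript* is a sequence of records $(\text{action},k,o,k')$. It is *legal* if its actions and outputs form an initial part of a play as in Section 5.2, and each key after the first equals the preceding $k'$. It is *winning* if it is legal and ends in `win`.

The transcripts with no winning prefix are accepted by a polynomial-size NFA $\mathcal N$. This NFA guesses either that `win` never occurs, or that legality fails at or before the first `win`. A polynomial-size DFA checks every condition except that the ticks of each step spell $w_s$. For that condition, $\mathcal N$ guesses a step and runs the NFA for the complement of $\{w_s\}$.

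**The timer.** Let $J$ be the first block in which the timer letters complete an occurrence of $w_{s+3}$. This word has length $\ell'\ge8\ell$ and cannot overlap itself. The standard waiting-time formula gives
$$\mathbb EJ=5^{\ell'}\ge2^{16\ell}.$$

A polynomial-size *timer NFA* has a run exactly on the tick sequences that avoid $w_{s+3}$. At each $\vdash$ it restarts a complete NFA for the complement of $\{w_{s+3}\}$. At the next $\dashv$ it survives only if that NFA accepts.

**The ghost side.** We first define an NFA over the real letters and a new letter $*$. It has a state `trap` that loops on all these letters. Outside `trap`, it tracks the position in the block, runs the timer NFA on the timer letters, and dies if the timer NFA dies. It has two modes.

- In *base mode* it can read any menu letters and bonus letter. It can enter `trap` by reading $*$ at a timer position, or by reading $*$ at all menu positions of a block.
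- In *checker mode* it must read $*$ at all menu positions of a block except one. At that position it reads an ordinary menu letter, and feeds the corresponding record to $\mathcal N$. At the bonus position it can read the bonus letter and continue. If $\mathcal N$ is in an accepting state, it can instead read $*$ and enter `trap`.

The NFA can start in either mode. After reading $*$ at a bonus position in base mode, it can also begin the next block in checker mode, with a fresh copy of $\mathcal N$.

Turn this NFA into a Markov chain. In each state, with probability $1/2$, it emits $\#$ and enters a state that emits $\#$ forever. The remaining probability is spread uniformly over the NFA transitions, or also goes to $\#$ if there are none. The ghost side starts in a uniformly random initial state of the NFA. The whole chain has polynomial size.

**What a feasible monitor must do.** Call skipping a bonus letter a *claim*. Consider a run on the real side. By construction, a ghost run matching the monitor's observations can reach `trap` exactly when, in some block up to $J$, the monitor

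1. skips the timer letter;
2. skips the whole menu; or
3. makes a claim although, since the start or since some earlier claim, it has read exactly one menu letter per block and the resulting transcript has no winning prefix.

Note that reading two menu letters in one block eliminates every current checker, because the real side never emits $*$.

If `trap` is reachable, the monitor never decides on this run. Otherwise it decides exactly at the end of block $J$. A base-mode run survives until then, and at that point all ghost runs die.

In particular, see-all decides almost surely on both sides. The instance is therefore diagnosable, and a feasible monitor never does 1–3 on the real side.

Set
$$\theta=\tfrac12\Big(3-\frac{\gamma}{2\ell}\Big)\,5^{\ell'}.$$

### 5.4 If $x\notin A$, then $c_{\inf}\ge\theta$

Take a feasible monitor. Condition on the real side and on all timer letters. This fixes $J$ and does not affect the law of the menu letters.

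Call a block *regular* if exactly one menu letter is read, and *irregular* otherwise. Cut the blocks $1,\dots,J$ into intervals after each claim. Let $\mathsf W$ count the intervals that begin with a winning transcript read in regular blocks. By condition 3, each interval that ends in a claim either is counted by $\mathsf W$ or contains an irregular block. By conditions 1 and 2, the number of letters read is at least
$$3J+\#\{\text{irregular blocks}\}-\#\{\text{claims}\}\ \ge\ 3J-\mathsf W.$$

In each interval, follow the first menu letter read in each block, for as long as the transcript is legal and all earlier blocks of the interval are regular. Whether a letter is included is determined before its value is seen.

The first action of a legal transcript overwrites the entire register. By $(\star)$, the letters followed therefore form a play as in Section 5.2, which the monitor may abandon. Keys, timer letters and earlier intervals serve only as extra randomness for the player.

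Conditional on its first step being completed, each play succeeds with probability at most $1/2$. By (8), its expected total mean score is at most 0. Altogether, at most $J/\ell$ steps are completed. Summing (7) over them bounds the conditional expectation of $\mathsf W$ by $\gamma J/(2\ell)$.

Now average over the timer letters. Since the real side has probability $1/2$, the monitor's cost is at least $\theta$.

### 5.5 If $x\in A$, then $c_{\inf}\le\theta-2^\ell$

Consider the following monitor. It skips the initial letter and reads every timer letter. It reads one menu letter per block, playing the successful strategy with the correct keys. It reads the bonus letter except in blocks where a play ends. In those blocks it acts as follows.

- If the play ends in `win`, it makes a claim.
- If the play ends otherwise, it also reads the last menu letter of the block, and then makes a claim. This is possible because plays end at entries with tick $\dashv$, which precede the last entry.

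It starts a new play in the next block.

This monitor never does 1–3, so it is feasible on the real side. There it reads exactly $3J-\mathsf W$ letters, where $\mathsf W$ is its number of wins.

A play has at most $t_*=1/(12\gamma)$ steps, and it reaches `accept` with probability at least $\lambda^{t_*}$. Its expected total mean score is therefore at least
$$\gamma^2\big(\lambda^{3t_*}-\tfrac12\big)\ge\gamma^2/4.$$

Condition on $J$, and put $j=\lfloor J/\ell\rfloor$. At least $j/t_*=12\gamma j$ plays begin during the first $j$ steps. Whether a play begins depends only on the earlier plays. By Wald's identity, their total mean score has expectation at least $3\gamma^3j$ if the last play is run to completion. Cutting that play off loses at most $\gamma^2$. By (7),
$$\mathbb E[\mathsf W\mid J]\ \ge\ \frac\gamma2\big(j(1+3\gamma^3)-\gamma^2\big)\ \ge\ \frac{\gamma J}{2\ell}(1+3\gamma^3)-1.$$

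On the ghost side, the monitor keeps reading until its observations are incompatible with the real side, and at that point it decides. The number of letters it reads is at most the waiting time for the first $\#$, which has mean at most 2. Hence the monitor is feasible, and
$$c_{\inf}\le\theta-\frac{3\gamma^4}{4\ell}\,\mathbb EJ+\frac32\le\theta-2^\ell.$$

**Proof of Theorem 2.** By repeated squaring, $\theta$ has an arithmetic circuit of size $\mathrm{poly}(s)$. So Sections 5.4 and 5.5 reduce every language in 2EXPTIME to absolute approximation on diagnosable instances.

If $A\in$ EXPTIME, then $\ell$ and $\ell'$ are polynomial, so $\theta$ can be written in binary. Taking $\varepsilon=1/\theta$ gives a reduction to relative approximation. ∎

**Proof of Theorem 3.** Build a POMDP from the same chain. The actions *skip* and *read* advance the chain and cost 1 and 2, respectively. Only *read* shows the emitted letter. Two further actions, of cost 1, declare that the run is on the real side or on the ghost side. A correct declaration leads to the goal, and an incorrect one leads to an absorbing non-goal state.

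Randomized strategies are mixtures of deterministic ones, so it suffices to consider the latter. A strategy that reaches the goal almost surely declares only at a deciding prefix. It therefore induces a feasible monitor.

Let $b$ be the block length. On the real side, the strategy's cost exceeds its number of reads by at least $bJ+2$. Equality holds for the monitor of Section 5.5, whose expected cost on the ghost side is $O(b)$.

Put $\theta'=\theta+1+b\,\mathbb EJ/2$. The optimal cost is at least $\theta'$ if $x\notin A$, and at most $\theta'-2^\ell+O(b)$ if $x\in A$. Increasing $s$ preserves Lemma 9 and leaves $b$ unchanged, so we can make the gap at least 1. ∎

## 6. What remains open

For instances that are not diagnosable, relative approximation is EXPTIME-hard and lies in 2EXPTIME. I have not determined its exact complexity. The EXPTIME lower bound uses an exponentially small relative error, so a fixed relative error might be achievable in PSPACE. Finally, the algorithm uses the fact that a monitor does not influence the chain and can always choose to read more. It does not settle relative approximation for general goal POMDPs.
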